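\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
  \newtheorem{defn}[thm]{Definition}
  \newtheorem{rmk}[thm]{Remark}
  \newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\DeclareMathOperator{\wt}{wt}

\numberwithin{equation}{section}

\title{Formal Total Spaces of Fiber Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We ask which cohomology classes of the base can vanish in the total space of a bundle of compact manifolds, if that total space is formal. For any fiber and any base, we prove that no non-zero sum of products of degree one classes can vanish. The same holds for products of classes of odd degree $r$ over an $(r-1)$-connected base. We also prove that an orientable sphere bundle is non-formal whenever its Euler class is a non-zero element of the ideal generated by the odd classes. This removes the hard Lefschetz hypothesis from a theorem of Zhou, as he asked. Under that hypothesis, we answer his question on Euler classes which are reducible only in the minimal model. Finally, we determine the formal iterated odd sphere bundles over manifolds with cohomology generated in odd degrees, and the formal unit tangent bundles over all compact orientable manifolds.
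\end{abstract}

\section{Introduction}

Sullivan's approach to rational homotopy theory replaces a manifold by its commutative differential graded algebra (CDGA) of forms, taken up to quasi-isomorphism. The manifold is formal when this algebra can in turn be replaced by its cohomology ring. Spheres, compact Lie groups and compact K\"ahler manifolds \cite{DGMS} have this property. The standard manifolds without it are total spaces of bundles. For instance, Hasegawa \cite{Hasegawa} proved that a nilmanifold, which is an iterated principal circle bundle, is formal only if it is a torus.

One would therefore like to know what the formality of a total space says about the bundle. Lupton \cite{Lupton} and Amann-Kapovitch \cite{AK} considered simply connected fibrations with a formal elliptic fiber whose cohomology has no derivation of negative degree. There the base and the total space are formal together, and no cohomology class of the base is killed. For bundles which do kill classes, most results restrict both the fiber and the base. Amann \cite{Amann} found non-formal sphere bundles over simply connected hard Lefschetz spaces. Biswas, Fern\'andez, Mu\~noz and Tralle \cite{BFMT} studied Sasakian manifolds, and Suciu \cite{Suciu} has recently treated their partial formality through extensions of formal CDGAs. Zhou \cite{Zhou} showed that the Bianchi-Massey tensor decides the formality of an orientable sphere bundle over a compact formal manifold. With a general fiber, Papadima and Suciu \cite{PS} obtained an obstruction from the monodromy when the base is a circle.

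For bases which need not be formal, Zhou proved the following \cite[Theorem 1.3]{Zhou}. If $(M,\omega)$ is a symplectic manifold with the hard Lefschetz property, and $[\omega]$ is an integral class in $H^1(M)\cdot H^1(M)$, then the circle bundle with Euler class $[\omega]$, called the Boothby-Wang fibration, is non-formal. At the end of his paper he asked whether the hard Lefschetz property is needed, and whether it is enough for $[\omega]$ to be reducible in the minimal Sullivan model.

Our main result shows that this obstruction needs neither a symplectic structure nor a Lefschetz condition, and that the fiber can be any compact manifold. Throughout, manifolds are smooth, compact and without boundary, bases and total spaces are connected, and cohomology has real coefficients. We write $H^r(M)\cdot H^r(M)$ for the span of the products of two classes of degree $r$.

\begin{thm}\label{intro general}
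Let $\pi:X\to M$ be a fiber bundle with $X$ formal. Then $\pi^*$ is injective on $H^1(M)\cdot H^1(M)$. More generally, if $r$ is odd and $M$ is $(r-1)$-connected, then $\pi^*$ is injective on $H^r(M)\cdot H^r(M)$.
\end{thm}

There is no hypothesis on the monodromy. The first assertion is also not a statement about fundamental groups. The Heisenberg manifolds of dimension at least five are circle bundles over tori which violate its conclusion, and their Malcev Lie algebras are quadratically presented \cite{CT}.

When the fiber is a sphere, we can drop the connectivity assumption and allow factors of different degrees. Call the ideal of $H^*(M)$ generated by the classes of odd degree the \textbf{odd ideal}.

\begin{thm}\label{intro sphere}
Let $X\to M$ be an orientable bundle of odd-dimensional spheres. If its Euler class is a non-zero element of the odd ideal, then $X$ is non-formal.
\end{thm}

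This answers the first of Zhou's questions. No other polynomial expression for the Euler class forces non-formality over every base (Remark \ref{sharp}). The proof also applies to towers of sphere bundles, and gives a complete answer over bases such as tori, compact Lie groups and products of orientable surfaces of positive genus. Hasegawa's theorem is the case of circle bundles over a point.

\begin{thm}\label{intro tower}
Suppose that $H^*(M)$ is generated by classes of odd degree, and that $X\to M$ is a composition of orientable bundles of odd-dimensional spheres. Then $X$ is formal if and only if $M$ is formal and all the Euler classes in the tower vanish.
\end{thm}

These three theorems have a common proof. A relation $\sum x_iy_i=d\theta$ between odd forms on $X$ defines a twisted de Rham complex over the enveloping algebra of a Heisenberg Lie algebra. The compactness of the fiber makes the center of the Lie algebra act nilpotently on the cohomology of this complex. If $X$ is formal, this is ruled out by a pole of a Hilbert series at $-1$. The use of formality to linearize twisted complexes is familiar from the work of Goldman and Millson \cite{GM}. The evaluation at $-1$ has a precedent in Blumer's proof that the center of a Koszul Lie algebra lies in odd degrees \cite{Blumer}, which builds on work of Weigel \cite{Weigel}.

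A class which is reducible in the minimal model need not be a sum of cup products, since it may be a Massey product. A different argument handles such classes and answers Zhou's second question.

\begin{thm}\label{intro HL}
Let $(M,\omega)$ be a symplectic manifold of positive dimension with the hard Lefschetz property. If $[\omega]$ is integral and has a reducible representative in the minimal Sullivan model of $M$, then the Boothby-Wang fibration is non-formal.
\end{thm}

We do not settle the case in which both of Zhou's hypotheses are weakened at once; see the end of Section 4. Our last theorem removes the formality of the base from his classification of formal unit tangent bundles.

\begin{thm}\label{intro UTM}
Let $M$ be an orientable manifold of dimension at least two. Its unit tangent bundle is formal if and only if either $H^*(M)$ is generated by one element, or $M$ is formal and $\chi(M)=0$.
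\end{thm}

Section 2 collects the facts we need about Sullivan models and twisted complexes. Theorems \ref{intro general}, \ref{intro sphere} and \ref{intro tower} are proved in Section 3. Section 4 contains the proofs of Theorems \ref{intro HL} and \ref{intro UTM}, and examples of formal sphere bundles over non-formal manifolds.

\section{Preliminary}

\subsection{Sullivan models}

All CDGAs are real and non-negatively graded. A \textbf{Sullivan algebra} is a CDGA which is free on a well-ordered set of generators of positive degree, the differential of each generator being a polynomial in the earlier ones. An element is \textbf{reducible} if it is a sum of products of elements of positive degree, and the algebra is \textbf{minimal} if all exact elements are reducible. Every connected manifold $M$ has a minimal Sullivan model, that is, a quasi-isomorphism $\M\to\Omega^*(M)$ from a minimal Sullivan algebra.

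If a Sullivan algebra $\Su$ is formal, the lifting property \cite[Section 12]{FHT} provides a CDGA morphism
$$
\phi:\Su\to (H^*(\Su),0)
$$
inducing the identity on cohomology. We call $\phi$ a \textbf{formality map}. Note that every element of $\Su$ can be moved into $\ker\phi$ by subtracting a closed element.

For a closed element $\omega$ of positive even degree in a CDGA $\A$, we write $\A_\omega=\A\otimes\Lambda\theta$ with $d\theta=\omega$. Changing $\omega$ by an exact element gives an isomorphic CDGA. The derivation
\begin{equation}\label{iota}
\iota:\A_\omega\to\A_\omega,\qquad \iota(b+\theta c)=c\quad (b,c\in\A)
\end{equation}
has odd degree and satisfies $d\iota+\iota d=0$.

We will use the following known results.

\begin{prop}\label{facts}
Let $\M\to\Omega^*(M)$ be a quasi-isomorphism from a Sullivan algebra, and let $\pi:X\to M$ be a bundle with fiber $F$.

1. The composition $\M\to\Omega^*(X)$ extends to a quasi-isomorphism from a Sullivan algebra $\Su=\M\otimes\Lambda W$. If $M$ is simply connected, then the quotient $\Lambda W=\Su/\M^+\Su$ has cohomology $H^*(F)$.

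2. If $\pi$ is an orientable bundle of odd-dimensional spheres and $\omega\in\M$ represents its Euler class, then one can take $\Su=\M_\omega$.

3. A CDGA which is a retract of a formal CDGA is formal.
\end{prop}

The first statement is \cite[Proposition 14.3 and Theorem 15.3]{FHT}. It requires $\pi^*$ to be injective on $H^1(M)$, which holds because the image of $\pi_1(X)$ has finite index in $\pi_1(M)$. The second follows from the global angular form and the Gysin sequence \cite[Sections 11 and 14]{BT}. The third is a special case of the main algebraic result of \cite{MSZ}.

\subsection{Twisted complexes}

Let $\A$ be a CDGA, and let $U$ be an associative algebra graded in even degrees. Suppose that $a=\sum b_k\otimes u_k\in\A\otimes U$ has degree one and satisfies $da+a^2=0$. For a graded left $U$-module $E$, the operator $d+a$ is then a differential on $\A\otimes E$. We call the result a \textbf{twisted complex}. We say that $E$ is \textbf{nilpotent} if it has a finite filtration by graded submodules such that all $u_k$ act as zero on the successive quotients.

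\begin{lem}\label{invariance}
Let $f:\A\to\A'$ be a quasi-isomorphism, and let $E$ be an increasing union of nilpotent submodules. Then $f$ induces a quasi-isomorphism
$$
(\A\otimes E,\,d+a)\to(\A'\otimes E,\,d+f(a)).
$$
\end{lem}
\begin{proof}
This is clear if all $u_k$ act as zero. The nilpotent case follows by the five lemma, and cohomology commutes with increasing unions.
\end{proof}

\section{An Obstruction to the Formality of Fiber Bundles}

\subsection{Heisenberg systems in a formal algebra}

\begin{defn}
Let $N\geq 2$ be even. A \textbf{Heisenberg system} in a CDGA $\A$ consists of closed elements $x_1,y_1,\ldots,x_g,y_g$ of odd degrees with $|x_i|+|y_i|=N$, and an element $\theta\in\A^{N-1}$, such that
$$
d\theta=\omega:=\sum_{i=1}^g x_iy_i.
$$
\end{defn}

To such a system we attach the enveloping algebra $U$ of the Heisenberg Lie algebra with basis $\xi_i,\eta_i,\zeta$, whose only non-zero brackets are $[\xi_i,\eta_i]=-[\eta_i,\xi_i]=\zeta$. We give $U$ a degree and a weight by
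\begin{align*}
|\xi_i|&=1-|x_i|, & |\eta_i|&=1-|y_i|, & |\zeta|&=2-N,\\
\wt\xi_i&=|x_i|, & \wt\eta_i&=|y_i|, & \wt\zeta&=N.
\end{align*}
All the degrees are even. The algebra $U$ is Noetherian, its ordered monomials form a basis, and $U/(\zeta)$ is a polynomial ring on generators of odd weight. The element
$$
a=\sum_{i=1}^g(x_i\otimes\xi_i+y_i\otimes\eta_i)-\theta\otimes\zeta
$$
has degree one, with $a^2=\omega\otimes\zeta=-da$. Let $U_j$ be the quotient of $U$ by the span of the monomials of weight at least $j$. It is a finite dimensional nilpotent module. Since $\zeta$ is central, it acts on the twisted complex $\A\otimes U_j$ by a chain map.

\begin{defn}
A Heisenberg system is \textbf{torsion} if there is an $m$, independent of $j$, such that $\zeta^m$ acts as zero on $H^*(\A\otimes U_j)$ for all $j$.
\end{defn}

By Lemma \ref{invariance}, a system is torsion if and only if its image under a quasi-isomorphism is torsion.

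\begin{prop}\label{pole}
Let $\Su$ be a Sullivan algebra with finite dimensional cohomology $H$, and let $\phi:\Su\to H$ be a formality map. A Heisenberg system in $\Su$ with $\phi(\theta)=0$ is not torsion.
\end{prop}
\begin{proof}
Suppose that it is torsion. Then so is its image in $H$. Consider the twisted complex $C=H\otimes U$. Its differential is left multiplication by
$$
\sum_{i=1}^g\big([x_i]\otimes\xi_i+[y_i]\otimes\eta_i\big),
$$
which is a map of right $U$-modules. Define the level of $h\otimes u$ to be $\wt u-|h|$. The differential preserves the level and changes the parity of $|h|$. Each level is finite dimensional, and $\zeta$ raises the level by $N$.

If $H$ vanishes above degree $n$, the projection $C\to H\otimes U_j$ is an isomorphism in levels below $j-n$. Letting $j$ grow, we see that some $\zeta^m$ acts as zero on the cohomology of $C$. Split this cohomology as $K^{\mathrm{even}}\oplus K^{\mathrm{odd}}$ by the parity of $|h|$. Both parts are finitely generated right $U$-modules, because $U$ is Noetherian. Let $k_{\mathrm{even}}(q)$ and $k_{\mathrm{odd}}(q)$ be their Hilbert series with respect to the level, and set
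$$
D(q)=\prod_{i=1}^g(1-q^{|x_i|})(1-q^{|y_i|}).
$$
The exponents are odd, so $D(-1)\neq 0$.

The powers of $\zeta$ give finite filtrations of $K^{\mathrm{even}}$ and $K^{\mathrm{odd}}$ whose quotients are finitely generated graded modules over the polynomial ring $U/(\zeta)$. Hence each of the two series is a Laurent polynomial divided by $D(q)$, and has no pole at $q=-1$.

On the other hand, taking the Euler characteristic of each level gives
$$
k_{\mathrm{even}}(q)-k_{\mathrm{odd}}(q)=\frac{\sum_{l}(-1)^l q^{-l}\dim H^l}{(1-q^N)\,D(q)}.
$$
At $q=-1$ the numerator equals $\dim H>0$, and the denominator vanishes because $N$ is even. This is a contradiction.
\end{proof}

\subsection{Bundles with an arbitrary fiber}

Let $\pi:X\to M$ be a bundle with fiber $F$. We show that a class in $H^r(M)\cdot H^r(M)$ which is killed by $\pi^*$ gives a torsion system, whichever primitive $\theta$ is chosen. For $r=1$, we use the classical observation that the determinant of a finite dimensional projective representation trivializes a multiple of its cocycle.

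\begin{lem}\label{degree one}
Let $x_i,y_i$ be closed $1$-forms on $M$ such that $\omega=\sum x_iy_i$ is not exact. Let $\theta$ be a $1$-form on $X$ with $d\theta=\pi^*\omega$. Then the Heisenberg system $\pi^*x_i,\pi^*y_i,\theta$ in $\Omega^*(X)$ is torsion.
\end{lem}
\begin{proof}
The restriction of $\theta$ to $F$ is closed. We first prove that $(\Omega^*(F),d-\theta)$ is acyclic.

Take a cover $\{O_\alpha\}$ of $M$ by open sets whose non-empty finite intersections are all contractible. Choose $1$-forms $\sigma_\alpha$ on $O_\alpha$ and functions $f_{\alpha\beta}$ on $O_\alpha\cap O_\beta$ with
$$
d\sigma_\alpha=\omega,\qquad df_{\alpha\beta}=\sigma_\beta-\sigma_\alpha.
$$
The constants $c_{\alpha\beta\gamma}=f_{\alpha\beta}+f_{\beta\gamma}-f_{\alpha\gamma}$ form a \v{C}ech cocycle $c$ representing $[\omega]$ up to sign. The form $\theta_\alpha=\theta-\pi^*\sigma_\alpha$ is closed on $\pi^{-1}(O_\alpha)$. Let
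$$
V_\alpha=H^*\big(\Omega^*(\pi^{-1}(O_\alpha)),\,d-\theta_\alpha\big),
$$
regarded as an ungraded vector space. This is cohomology with coefficients in a local system. So it is unchanged by restriction to the preimage of a contractible open subset of $O_\alpha$, or to a fiber over $O_\alpha$. In particular it is finite dimensional.

Multiplication by $\exp(-\pi^*f_{\alpha\beta})$ carries $d-\theta_\alpha$ to $d-\theta_\beta$ over $O_\alpha\cap O_\beta$. It therefore induces an isomorphism $G_{\alpha\beta}:V_\alpha\to V_\beta$, and on triple intersections
$$
G_{\beta\gamma}G_{\alpha\beta}=\exp(-c_{\alpha\beta\gamma})\,G_{\alpha\gamma}.
$$
As $M$ is connected, the $V_\alpha$ have a common dimension $\nu$. Choose a basis of each. The cochain $\log|\det G_{\alpha\beta}|$ has coboundary $-\nu c$. Since $[\omega]\neq0$, we get $\nu=0$. The forms $\theta_\alpha$ and $\theta$ agree on fibers, so $(\Omega^*(F),d-\theta)$ is acyclic.

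Next, triangulate $F$ smoothly. The simplicial cochains with coefficients in the flat connection $d-t\theta$ form a finite complex $C(t)$. Its coboundary matrices are built from the numbers $\exp(\pm t\int_\gamma\theta)$ for the edges $\gamma$, so their entries are entire functions of $t$. We have just shown that $C(1)$ is acyclic. A minor which is non-zero at $t=1$ is a non-zero power series, so $C(t)$ is also acyclic over the field $\R((t))$. Clearing the denominators of a contracting homotopy, we find an $m$ such that $t^m$ is null-homotopic on $C(t)$ over $\R[[t]]$.

Here $U$ lies in degree zero, and $\Omega^*(X)\otimes U_j$ is the de Rham complex of a local system $L_j$ on $X$ with a nilpotent endomorphism $\zeta$. On $F$ the connection is $d-\theta\zeta$. Hence $H^*(F;L_j)$ is computed by $C(t)\otimes_{\R[[t]]}U_j$, where $t$ acts as $\zeta$, and is killed by $\zeta^m$. So $\zeta^m$ acts as zero on the second page of the Leray-Serre spectral sequence for $L_j$. This page has at most $\dim M+1$ non-zero columns. Therefore $\zeta^{m(\dim M+1)}$ kills $H^*(X;L_j)$ for all $j$.
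\end{proof}

In higher degrees a trace takes the place of the determinant.

\begin{lem}\label{higher degree}
Let $r\geq3$ be odd, let $M$ be $(r-1)$-connected with minimal model $\M$, and let $\Su=\M\otimes\Lambda W$ be as in Proposition \ref{facts}. Suppose that $x_i,y_i\in\M^r$ are closed, that $\omega=\sum x_iy_i$ is not exact in $\M$, and that $\omega=d\theta$ in $\Su$. Then the Heisenberg system $x_i,y_i,\theta$ in $\Su$ is torsion.
\end{lem}
\begin{proof}
The operator $\Delta=d-\theta\zeta$ on $\Su[\zeta]$ satisfies $\Delta^2=-\omega\zeta$. Choose a homogeneous basis $\{v_\alpha\}$ of $\M$ with $v_0=1$. By the Leibniz rule,
$$
\Delta=d_\M\otimes1+\sum_\alpha v_\alpha\otimes T_\alpha,
$$
where $T_\alpha$ is an $\R[\zeta]$-linear operator of degree $1-|v_\alpha|$ on $\Lambda W[\zeta]$. Here $T_0=\bar d-\bar\theta\zeta$, the bars denoting reduction to the quotient $\Lambda W$.

All $T_\alpha$ extend to the degreewise $\zeta$-adic completion $C$ of $\Lambda W[\zeta]$, which we regard as a complex with differential $T_0$. Choose a contraction of $(\Lambda W,\bar d)$ onto $H^*(F)$. The perturbation $-\bar\theta\zeta$ is divisible by $\zeta$. So the perturbation lemma \cite{Crainic} gives an $\R[\zeta]$-linear homotopy equivalence between $C$ and a complex on $H^*(F)[\zeta]$. The latter needs no completion, because $H^*(F)$ is finite dimensional and $|\zeta|\neq0$. Consequently
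$$
V=H^*(C[\zeta^{-1}])
$$
is a graded free module of finite rank over $\R[\zeta,\zeta^{-1}]$.

We have $\M^l=0$ for $0<l<r$. The terms of $\Delta^2=-\omega\zeta$ with coefficients in $\M^r$ say that the even operators $T_\alpha$ with $|v_\alpha|=r$ commute with $T_0$. So these operators act on $V$. The terms with coefficients in $\M^{2r}$ read
$$
\sum_{|v_\alpha|=2r-1}dv_\alpha\otimes T_\alpha
+\sum_{|v_\alpha|=2r}v_\alpha\otimes(T_0T_\alpha+T_\alpha T_0)
+\sum_{|v_\alpha|=|v_\beta|=r}v_\alpha v_\beta\otimes T_\alpha T_\beta
=-\omega\otimes\zeta.
$$
Apply a linear functional $\ell$ on $\M^{2r}$ which vanishes on exact elements and has $\ell(\omega)=1$. The first sum disappears, and the second becomes null-homotopic. So on $V$ we have
$$
\sum_{|v_\alpha|=|v_\beta|=r}\ell(v_\alpha v_\beta)\,T_\alpha T_\beta=-\zeta.
$$
Since $r$ is odd, $\ell(v_\alpha v_\beta)$ is antisymmetric in $\alpha,\beta$. The left side is thus a sum of commutators. Taking the ordinary trace over $\R[\zeta,\zeta^{-1}]$, without signs, gives $V=0$.

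The finite free complex $H^*(F)[\zeta]$ therefore becomes contractible when $\zeta$ is inverted. So some $\zeta^m$ is null-homotopic on it, hence on $C$, and hence on $C\otimes_{\R[\zeta]}U_j=\Lambda W\otimes U_j$ for all $j$. Now filter $\Su\otimes U_j$ by the degree in $\M$. The filtration is finite in each total degree. Since $\M^1=0$, the second page of its spectral sequence is
$$
H^*(M)\otimes H^*(\Lambda W\otimes U_j,\,T_0).
$$
As before, $\zeta^{m(\dim M+1)}$ kills $H^*(\Su\otimes U_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro general}]
Let $\M$ be the minimal model of $M$. Take $\Su\to\Omega^*(X)$ as in Proposition \ref{facts}, and let $\phi$ be a formality map of $\Su$. Suppose that $\pi^*$ kills a non-zero class in $H^r(M)\cdot H^r(M)$. Represent it by $\omega=\sum x_iy_i$ with $x_i,y_i\in\M^r$ closed. Then $\omega=d\theta$ for some $\theta\in\Su$, and after subtracting a closed element we have $\phi(\theta)=0$.

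For $r\geq3$ this Heisenberg system is torsion by Lemma \ref{higher degree}. For $r=1$ its image in $\Omega^*(X)$ is torsion by Lemma \ref{degree one}, so it is torsion itself. Both cases contradict Proposition \ref{pole}.
\end{proof}

\begin{cor}
Suppose that $H^2(M)=H^1(M)\cdot H^1(M)$. If a bundle $X\to M$ with connected fiber $F$ has formal total space, then
$$
b_1(X)=b_1(M)+\dim H^1(F)^{\pi_1(M)}.
$$
\end{cor}
\begin{proof}
In the exact sequence
$$
0\to H^1(M)\to H^1(X)\to H^1(F)^{\pi_1(M)}\to H^2(M)\to H^2(X),
$$
the last map is injective.
\end{proof}

\subsection{Sphere bundles and their towers}

\begin{thm}\label{algebraic tower}
Let $\M$ be a Sullivan algebra with finite dimensional cohomology. Let $\Su=\M\otimes\Lambda(\theta_1,\ldots,\theta_p)$, where each $\theta_k$ has odd degree, $|\theta_k|\geq|\theta_1|$, and
$$
d\theta_k\in\M\otimes\Lambda(\theta_1,\ldots,\theta_{k-1}).
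$$
If $[d\theta_1]$ is a non-zero element of the odd ideal of $H^*(\M)$, then $\Su$ is non-formal.
\end{thm}
\begin{proof}
The class $[d\theta_1]$ has even degree, so it is a sum of products of two odd classes. After changing $\theta_1$ by an element of $\M$, we have $d\theta_1=\omega=\sum x_iy_i$ with $x_i,y_i\in\M$ closed of odd degree.

Assume that $\Su$ has a formality map $\phi$. Subtract a closed element from $\theta_1$ to obtain $\theta\in\ker\phi$ with $d\theta=\omega$. Since $\M^0=\R$ and no $\theta_k$ has smaller degree than $\theta$,
$$
\theta=b+\sum_k\lambda_k\theta_k,\qquad b\in\M,\quad\lambda_k\in\R.
$$
Some $\lambda_k$ is non-zero, as $\omega$ is not exact in $\M$. Let $l$ be the largest such index. Then $\theta$ can replace $\theta_l$ as a generator, and $\theta_l$ is expressed by $b$, $\theta$ and the $\theta_k$ with $k<l$. So $\Su$ is obtained from $\M_\omega=\M\otimes\Lambda\theta$ by adjoining the $\theta_k$ with $k\neq l$ in their given order, each with its differential in the preceding algebra.

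On the twisted complex $\M_\omega\otimes U_j$, the derivation \eqref{iota} satisfies
$$
(d+a)\iota+\iota(d+a)=\iota(a)=-\zeta.
$$
So the system $x_i,y_i,\theta$ is torsion in $\M_\omega$, with $m=1$. Adjoining an odd generator $\theta'$ to a CDGA $\A$ containing the system gives an exact sequence of complexes
$$
0\to\A\otimes U_j\to(\A\otimes\Lambda\theta')\otimes U_j\to\theta'\A\otimes U_j\to0,
$$
whose last term is a shift of the first. If $\zeta^m$ kills the cohomology of the outer terms, then $\zeta^{2m}$ kills that of the middle term. Hence the system is torsion in $\Su$. The cohomology of $\Su$ is finite dimensional, so this contradicts Proposition \ref{pole}.
\end{proof}

By Proposition \ref{facts}, the case $p=1$ proves Theorem \ref{intro sphere}.

\begin{cor}
Let $(M,\omega)$ be a symplectic manifold of positive dimension. If $[\omega]$ is integral and lies in $H^1(M)\cdot H^1(M)$, then the Boothby-Wang fibration is non-formal.
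\end{cor}

\begin{proof}[Proof of Theorem \ref{intro tower}]
Applying Proposition \ref{facts} at each stage gives a model $\Su=\M\otimes\Lambda(\theta_1,\ldots,\theta_p)$ of $X$. If all the Euler classes vanish, we can take all $d\theta_k=0$. Then $\Su$ is formal if $\M$ is, and the converse holds because $\M$ is a retract of $\Su$.

Suppose that some Euler class is non-zero. The Gysin sequences give
\begin{equation}\label{betti}
\dim H^*(\Su)<2^p\dim H^*(\M).
\end{equation}
All $\theta_k$ have odd degree, so $d\theta_k$ involves no $\theta_l$ of degree greater than $|\theta_k|$. We may therefore sort the generators by degree, keeping the order of those of equal degree. In the new order, \eqref{betti} shows that there is a first $k$ for which $d\theta_k$ is not exact in
$$
\M'=\M\otimes\Lambda(\theta_1,\ldots,\theta_{k-1}).
$$
The earlier generators can be changed to closed ones. So $H^*(\M')$ is generated by odd classes, and $[d\theta_k]$ lies in its odd ideal. Theorem \ref{algebraic tower}, applied over $\M'$, shows that $\Su$ is non-formal.
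\end{proof}

\begin{rmk}\label{sharp}
Let $f$ be a homogeneous polynomial of degree $2k>0$ in graded commuting variables of positive degree, and suppose that it is not in the ideal generated by the odd variables. Let $x$ generate $H^2(\mathbb{C}P^n)$, where $n\geq k$. Substituting zero for the odd variables and suitable multiples of powers of $x$ for the even ones turns $f$ into a non-zero multiple of $x^k$. This is proportional to the Euler class of the sum of $k$ hyperplane bundles. The sphere bundle of that sum has the model
$$
\Lambda(x,\theta,u),\qquad d\theta=x^k,\quad du=x^{n+1}.
$$
Replacing $u$ by $u-x^{n+1-k}\theta$ gives a model of $\mathbb{C}P^{k-1}\times S^{2n+1}$, which is formal. In this sense the odd ideal in Theorem \ref{intro sphere} cannot be enlarged. The case $k=2$ also shows that Theorem \ref{intro general} fails for $r=2$.
\end{rmk}

\section{Formality of Sphere Bundles with Other Euler Classes}

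\subsection{Euler class is reducible in the minimal model}

The Lefschetz condition is needed in a single degree only.

\begin{thm}\label{one degree}
Let $\M$ be a minimal Sullivan algebra, and let $\omega\in\M^2$ be closed and reducible. Suppose that for some $s$ we have $H^s(\M)\neq0$, and that multiplication by $[\omega]$ is an isomorphism $H^s(\M)\to H^{s+2}(\M)$. Then $\M_\omega$ is non-formal.
\end{thm}

We need some notation for the proof. Let $\g$ be a finite dimensional nilpotent Lie algebra, and let $\cO$ be the algebra of functions on the corresponding simply connected group which are polynomial in exponential coordinates. Right and left translations give two commuting actions of $\g$ on $\cO$. For either action, $\cO$ is an increasing union of nilpotent submodules, and the Chevalley-Eilenberg complex $C^*(\g;\cO)$ is the polynomial de Rham complex of the group. So $H^*(\g;\cO)$ consists of the constants.

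The element $a\in\g^*\otimes\g$ corresponding to the identity of $\g$ satisfies $da+a^2=0$ in $C^*(\g)\otimes U(\g)$. A CDGA morphism $C^*(\g)\to\A$ thus defines a twisted complex $\A\otimes\cO$ through the first action. The second action makes it a complex of $\g$-modules. For any complex $E$ of $\g$-modules, we write $H^*(\g;E)$ for the total cohomology of the double complex $C^*(\g;E)$. It is invariant under quasi-isomorphisms of complexes of $\g$-modules. Taking Lie algebra cohomology first shows that the inclusion of the constants induces an isomorphism
\begin{equation}\label{descent}
H^*(\A)\cong H^*(\g;\A\otimes\cO).
\end{equation}

\begin{proof}[Proof of Theorem \ref{one degree}]
Write $\M=\Lambda V$ and $H=H^*(\M_\omega)$, and let $\pi^*:H^*(\M)\to H$ be induced by the inclusion. The hypotheses imply $[\omega]\neq0$. By the Gysin sequence, $\pi^*$ is surjective in degrees $1$ and $s+1$, and zero in degree $s+2$. Hence
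\begin{equation}\label{cut}
H^1\cdot H^{s+1}=0.
\end{equation}
Assume that $\M_\omega$ has a formality map $\phi$. We will prove that $\pi^*$ is injective in degree $s+2$, which is impossible since $H^{s+2}(\M)\neq0$.

As $\omega$ is reducible and $\M$ is minimal, there is a finite dimensional $W\subset V^1$ with $\omega\in\Lambda^2W$ and $dW\subset\Lambda^2W$. Then
$$
\Lambda W=C^*(\g),\qquad \Lambda W\otimes\Lambda\theta=C^*(\hg),
$$
where $\g$ is a nilpotent Lie algebra and $\hg$ is a central extension of $\g$ by an element $Z$ with $\theta(Z)=1$. Let $\cO\subset\hat\cO$ be their algebras of polynomial functions. On $\hat\cO$ the element $Z$ acts as a partial derivative, so it is surjective with kernel $\cO$. We have morphisms of complexes of $\hg$-modules
\begin{equation}\label{zigzag}
E:=\M\otimes\cO\longrightarrow\M_\omega\otimes\hat\cO\xrightarrow{\ \phi\ }H\otimes\hat\cO.
\end{equation}
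The second is a quasi-isomorphism by Lemma \ref{invariance}. To see that the first is one too, filter by the degree in $\M$. The graded pieces of the middle complex are
$$
\M^l\otimes\big(\hat\cO\xrightarrow{\ \theta Z\ }\theta\hat\cO\big),
$$
with cohomology $\M^l\otimes\cO$.

Let $E'\subset E$ be the canonical truncation in degrees at most $s+1$. It consists of $E^l$ for $l\leq s$ and the closed elements of $E^{s+1}$. By \eqref{cut}, the differential of $H\otimes\hat\cO$ vanishes in degree $s+1$. So the corresponding truncation of $H\otimes\hat\cO$ is $H^{\leq s+1}\otimes\hat\cO$, whose terms have no higher $\hg$-cohomology. By \eqref{zigzag} it is quasi-isomorphic to $E'$. Therefore
$$
H^l(\hg;E')=0\quad\text{for } l\geq s+2.
$$

Since $Z$ acts as zero on $E'$, we have $C^*(\hg;E')=C^*(\g;E')\otimes\Lambda\theta$ with $d\theta=\omega$. This gives the exact sequence
$$
H^{l+1}(\hg;E')\to H^l(\g;E')\xrightarrow{\ \omega\ }H^{l+2}(\g;E').
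$$
So $\omega$ is injective on $H^l(\g;E')$ for every $l\geq s+1$. But these groups vanish for $l>s+1+\dim\g$. Thus they vanish for all $l\geq s+1$.

The complex $E/E'$ has no cohomology below degree $s+2$, and has the cohomology of $E$ from that degree on. From \eqref{descent} and $H^{s+2}(\g;E')=0$ we obtain an injection
$$
H^{s+2}(\M)\cong H^{s+2}(\g;E)\hookrightarrow H^{s+2}(\g;E/E')=H^{s+2}(E)^{\g}\subset H^{s+2}(E),
$$
which is induced by the inclusion of the constants $\M\to E$. By \eqref{zigzag}, the inclusion $\M\to\M_\omega\otimes\hat\cO$ is then injective on $H^{s+2}(\M)$ as well. It factors through $\M_\omega$, so $\pi^*$ is injective in degree $s+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro HL}]
Let $\dim M=2n$. We apply Theorem \ref{one degree} with $s=n-1$, and only need to check that $H^{n-1}(M)\neq0$. If $n$ is odd, it contains $[\omega]^{(n-1)/2}$. Suppose $n$ is even. The minimal model has a non-zero reducible element of degree two, so it has generators of degree one, and there is a non-zero $x\in H^1(M)$. The hard Lefschetz property gives $[\omega]^{(n-2)/2}x\neq0$.
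\end{proof}

\subsection{A special case: unit tangent bundles}

The next theorem was proved in \cite[Theorem 1.2]{Zhou} under the additional assumption that $M$ is formal.

\begin{thm}\label{top degree}
Let $M$ be an orientable manifold of positive even dimension $N$, and let $X\to M$ be an orientable $S^{N-1}$-bundle with non-zero Euler class. If $X$ is formal, then $H^*(M)$ is generated by one element.
\end{thm}
\begin{proof}
Let $\M$ be the minimal model of $M$, and let $x\in\M$ represent a non-zero class of least positive degree. If $|x|=N$ we are done. Otherwise, Poincar\'e duality gives a closed $y\in\M$ such that $\omega=xy$ represents the Euler class. Let $\phi:\M_\omega\to H^*(X)$ be a formality map. Its kernel $J$ is an acyclic ideal, and the exact elements of $\M_\omega$ form the space $dJ$. Using \eqref{iota}, define a map of degree $-N$ by
$$
\lambda:dJ\to H^*(X),\qquad\lambda(dv)=\phi(\iota v)\quad(v\in J).
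$$
This is well defined, because a closed $v\in J$ is exact and $\phi\iota d=-\phi d\iota=0$. If $u$ is closed and $v\in J$, then $u\,dv=(-1)^{|u|}d(uv)$. Since $\iota$ is an odd derivation and $\phi(v)=0$, we get
\begin{equation}\label{linear}
\lambda(u\,dv)=[u]\,\lambda(dv).
\end{equation}
Choose a closed $c$ with $\theta-c\in J$. A closed element of degree $N-1$ has no $\theta$ term, as $\omega$ is not exact in $\M$. So $\lambda(\omega)=\phi(\iota(\theta-c))=1$.

Let $b\in\M$ be closed with $|x|\leq|b|<N$. Then $yb$ has degree at least $N$, so it is exact in $\M_\omega$. Applying \eqref{linear} to both sides of $b\,\omega=x\,(yb)$ gives
$$
[b]=[x]\,\lambda(yb)\quad\text{in } H^*(X).
$$
The map $H^*(M)\to H^*(X)$ is an isomorphism below degree $N$. So every class of $M$ of positive degree less than $N$ is divisible by $[x]$, and so is the top class $[xy]$. By induction on the degree, $[x]$ generates $H^*(M)$.
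\end{proof}

\begin{proof}[Proof of Theorem \ref{intro UTM}]
Suppose that the unit tangent bundle $UTM$ is formal. If $\chi(M)\neq0$, then $\dim M$ is even and Theorem \ref{top degree} applies. If $\chi(M)=0$, a nowhere vanishing vector field makes $M$ a retract of $UTM$, so $M$ is formal.

Conversely, a manifold whose cohomology is generated by one element is formal. For formal $M$, Zhou proved that $UTM$ is formal if $\chi(M)=0$ or if $H^*(M)$ is generated by one element \cite[Section 3.2]{Zhou}.
\end{proof}

In particular, the base of a formal unit tangent bundle is formal. This is false for general sphere bundles, as the following elementary examples show. Such examples were asked for in \cite[Section 4]{Zhou}.

\begin{ex}
Let $k\geq1$ and $M=UT(S^{2k}\times S^{2k})$. It is non-formal by Theorem \ref{intro UTM}. Let $X\to M$ be the pullback of $UTS^{2k}$ along the projection to the first sphere. This is an $S^{2k-1}$-bundle. We can also view $X$ as an $S^{4k-1}$-bundle over $UTS^{2k}\times S^{2k}$. The Euler class of the latter bundle vanishes, since it is divisible by the volume class of the first sphere. As $UTS^{2k}$ is a real homology sphere, $X$ has the model of $S^{4k-1}\times S^{2k}\times S^{4k-1}$ and is formal.
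\end{ex}

One case of the problem for circle bundles is left open. Suppose that the Euler class is non-zero and reducible in the minimal model, but that it does not lie in $H^1(M)\cdot H^1(M)$ and satisfies the Lefschetz condition of Theorem \ref{one degree} in no degree. We do not know whether the total space can be formal. The proof of Proposition \ref{pole} depends on the central element having even weight. An Euler class which is a triple Massey product of degree one classes leads to a central element of weight three, and the Poincar\'e polynomial of $X$ may vanish at the corresponding roots of unity.

\end{document}
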